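# Probing many-body localization with a controlled neural network: the power law of the entanglement spectrum at strong disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that typical eigenstates of the random-field Heisenberg chain have a power-law entanglement spectrum, $\lambda_k\approx k^{-\gamma}$, in the limit of large disorder strength $\bar h$. The exponent is asymptotically $\gamma=4\ln\bar h/\ln\mu$, where $\mu$ is the growth constant of an explicit counting problem. The resulting lower bound on the tail of the spectrum holds for arbitrarily long chains and does not assume localization. The two-sided law holds unconditionally for lengths up to a power of $\bar h$, and at any length for eigenstates whose correlations decay near the cut. Without interactions, the spectrum decays faster than a power law. We use these results to construct a network with three hidden neurons that provably distinguishes volume-law, many-body localized, and Anderson localized states from a single entanglement spectrum.

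## I. Introduction

Neural networks can classify quantum states without being given an order parameter, but their output rarely comes with an error bound. Schindler, Regnault, and Neupert [1] trained a network with one hidden layer on entanglement spectra of the random-field Heisenberg chain. It separated individual eigenstates obeying the eigenstate thermalization hypothesis (ETH) from those showing many-body localization (MBL), and it appeared to learn a power law in the MBL spectra. The authors describe their method as uncontrolled. Later work found that such classifiers depend appreciably on the training setup [2] and expressed their optimal output through the data distribution [3]. Rigorous guarantees have been obtained for classifying ground states [4].

A guarantee for MBL requires knowing the input, and the power law has itself remained heuristic. Serbyn, Michailidis, Abanin, and Papić [5] proposed it from an ansatz for the eigenstate amplitudes and supported it numerically; see also Ref. [6]. Rigorous work on MBL [7–10] establishes locality and upper bounds on entanglement. A power law also requires a *lower* bound on each Schmidt value. Locality cannot supply it, since the noninteracting chain is localized too.

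Here we prove matching upper and lower bounds at strong disorder, for the Hamiltonian of Ref. [1]. To our knowledge, this is the first proof of the power law and the first determination of its asymptotic exponent. It yields a classifier with a proven error bound, which also tells MBL from Anderson localization. That distinction has previously been made numerically, using entanglement level statistics [11] or networks trained on dynamical data [12].

Section II defines the model, and Sec. III introduces the counting rule and the network. Section IV states the results and compares them with earlier work. The appendices prove the power law.

## II. Localization in the Heisenberg chain and entanglement spectrum

We consider an open spin-1/2 chain of even length $N$,

$$
H=\sum_{r=1}^{N-1}\left(S^x_rS^x_{r+1}+S^y_rS^y_{r+1}+\Delta S^z_rS^z_{r+1}\right)+\bar h\sum_{r=1}^N h_rS^z_r, \tag{1}
$$

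with independent $h_r$ uniform in $[-1,1]$. The Heisenberg chain has $\Delta=1$, and $\Delta=0$ is an Anderson insulator. The spectrum is almost surely simple, because its discriminant is a nonzero polynomial in the fields. A *random eigenstate* $\Psi$ is obtained by drawing the fields and then choosing uniformly among the eigenstates with $S^z_{\rm tot}=0$.

We cut the chain into parts $A$ and $B$, with $N_A\le N/2$ sites in $A$. Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $\rho_A={\rm Tr}_B|\Psi\rangle\langle\Psi|$, with all magnetization blocks included. The entanglement spectrum is $x_k=-\ln\lambda_k$, and the Schmidt values are $s_k=\sqrt{\lambda_k}$.

Let $C_j$ consist of the $j$ sites nearest to the cut on each side. We call $\Psi$ *$\kappa$-localized* if

$$
|\langle OO'\rangle-\langle O\rangle\langle O'\rangle|\le \bar h^{-\kappa d}\,\|O\|\|O'\| \tag{2}
$$

for all integers $1/\kappa\le d\le N_A/5$, in both of the following situations:

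1. $O$ acts in $C_{4d}$ and $O'$ acts outside $C_{5d}$.
2. $O$ acts in $A\setminus C_d$ and $O'$ acts in $B\setminus C_d$.

## III. Counting rule and network architecture

Number the sites on one side of the cut $0,1,2,\dots$, starting at the cut. Let $\sigma_r\in\{0,1\}$ be a reference spin configuration, and let $\alpha$ differ from it on finitely many sites. The flux through bond $r$, which joins sites $r-1$ and $r$, is

$$
q_r=\sum_{j\ge r}(\sigma_j-\alpha_j).
$$

Site $r$ is *idle* if $q_r=q_{r+1}=0$. The *cost* of an interval $J$ is

$$
w_J(\alpha)=\sum_{r\in J}\max(|q_r|,|q_{r+1}|)+2I-D. \tag{3}
$$

Here $I$ is the number of idle sites in $J$, and $D$ is the largest number of disjoint pairs of adjacent, antiparallel idle sites in $J$. Note that $w_J\ge|J|$. We write $w(\alpha)=w_{[1,R]}(\alpha)$, where $R$ is the last changed site, and set $w=0$ if no site $r\ge1$ changes.

We call $\alpha$ *anchored* if $\alpha_0\ne\sigma_0$ and $q_0=0$. Let $\mathcal N(n)$ count all $\alpha$ with $w(\alpha)\le n$, and let $\mathcal N_0(n)$ count the anchored ones. Both depend only on $\sigma_0,\dots,\sigma_n$.

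**Lemma 1.** *There is a constant $\mu\in[7/6,5/3]$ such that, for independent unbiased $\sigma_r$, almost surely*

$$
\lim_{n\to\infty}\mathcal N(n)^{1/n}=\lim_{n\to\infty}\mathcal N_0(n)^{1/n}=\mu .
$$

The proof, in Appendix A, also gives a convergent sequence of approximations to $\mu$.

As in Ref. [1], our network has one hidden ReLU layer followed by a Softmax. It reads two levels, $x_2$ and $x_k$. With $\theta=\sqrt{\ln k}$, the hidden neurons are

$$
y_{\rm ETH}={\rm ReLU}(\theta x_2-x_k),\quad
y_{\rm MBL}={\rm ReLU}(x_2),\quad
y_{\rm AL}={\rm ReLU}(x_k-\theta^3x_2), \tag{4}
$$

where AL stands for Anderson localization. The confidence for class $i$ is $e^{y_i}/\sum_je^{y_j}$, with $x_k=\infty$ understood as a limit. The weights are fixed rather than trained, and depend on neither $\bar h$ nor $N$.

## IV. Results and comparison with earlier methods

### A. The power law

Define

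$$
\gamma=\frac{4\ln\bar h}{\ln\mu}. \tag{5}
$$

**Theorem 1.** *Fix $\Delta$ and $\epsilon,\kappa\in(0,1)$. There is a $k_0$ such that, for every $k_1\ge k_0$, there are $N_0$ and $\bar h_0$ with the following property. For $\bar h\ge\bar h_0$ and $N_0\le N_A\le N/2$, a random eigenstate satisfies the statements below with probability at least $1-\epsilon$, simultaneously for all $k_0\le k\le k_1$.*

*(a) If $\Delta\ne0$, then*
$$\sum_{j\ge k}\lambda_j\ge k^{-(1+\epsilon)\gamma}.$$

*(b) If $\Delta\neq0$ and the state is $\kappa$-localized, then*
$$k^{-(1+\epsilon)\gamma}\le\lambda_k\le k^{-(1-\epsilon)\gamma}.$$

*(c) If $\Delta=0$ and the state is $\kappa$-localized, then*
$$x_k\ge(1-\epsilon)\frac{12}{\pi^2}(\ln k)^2\ln\bar h .$$

*(d) If the state is $\kappa$-localized, then $\ln\bar h\le x_2\le M_\epsilon\ln\bar h$, where $M_\epsilon$ depends only on $\epsilon$.*

*Moreover, there are $\kappa_0,c_0>0$ such that all eigenstates are $\kappa_0$-localized with probability tending to one as $\bar h\to\infty$, uniformly in $N\le\bar h^{c_0}$. For these lengths, (b)–(d) need no hypothesis on the state.*

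Part (a) holds however long the chain is, whether or not MBL survives in the thermodynamic limit. It bounds from below the squared error of every matrix product approximation with bond dimension less than $k$.

The mechanism is as follows. The spin next to the cut connects a half-chain eigenstate to about $\mu^n$ others with amplitudes of order at least $\bar h^{-n}$. When the two halves are coupled, the energy denominators form a Cauchy matrix, all of whose minors are nonzero. Hence about $\mu^n$ Schmidt values are of order at least $\bar h^{-2n}$, which gives Eq. (5).

### B. Classification of individual eigenstates

**Theorem 2.** *Fix $\Delta$, $b>0$, and $\epsilon,\kappa\in(0,1/2)$. For every sufficiently large $k$ there are $N_0$ and $\bar h_0$ such that, for $N_0\le N_A\le N/2$ and $\bar h\ge\bar h_0$, the network (4) has the following properties.*

*(a) Every state with $-\ln{\rm Tr}\rho_A^2\ge bN_A$ is labeled ETH with confidence at least $1-\epsilon$.*

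*(b) Outside an event of probability $\epsilon$, a random eigenstate that is $\kappa$-localized is labeled MBL if $\Delta\ne0$ and AL if $\Delta=0$, with confidence at least $1-\epsilon$.*

*Proof.* In (a), $\lambda_1\le e^{-bN_A/2}$ and $\lambda_k\ge(1-k\lambda_1)2^{-N_A}$. For large $N_A$ this gives $x_2\ge bN_A/2$ and $x_k\le N_A$. Thus $x_k/x_2\le2/b\le\theta-2$ when $k$ is large.

For $\Delta\neq0$, Theorem 1(b,d) places $x_k/x_2$ between two positive multiples of $\theta^2$, with coefficients independent of $k$. For large $k$ the ratio therefore lies between $\theta$ and $\theta^3$.

For $\Delta=0$, Theorem 1(c,d) bounds the ratio below by a positive multiple of $\theta^4$, which exceeds $\theta^3+2$ for large $k$.

In each case the correct neuron exceeds both others by at least $x_2$. Its confidence is at least $1-2e^{-x_2}$, which exceeds $1-\epsilon$ for large $N_0$ and $\bar h_0$. ∎

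By the last statement of Theorem 1, part (b) is also unconditional for $N\le\bar h^{c_0}$.

### C. What the network measures

The ratio $x_k/x_2$ is bounded for volume-law states, grows as $\ln k$ for MBL, and grows at least as $(\ln k)^2$ for the Anderson insulator. Separating the first class is elementary. Separating the other two requires the lower bound on $\lambda_k$ in Theorem 1(b). The label is unchanged when the whole spectrum is rescaled, in line with the observation of Ref. [1] that a trained network responds to the shape of a spectrum more than to its scale.

Reference [5] orders the levels by the length of the rearranged region and assumes generic amplitudes with a phenomenological decay rate. At strong disorder we find that the relevant quantity is the cost (3), and no free parameter remains. Generic behavior of the amplitudes does need proof: Eq. (C3) below includes a case in which the leading allowed processes cancel exactly.

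The proof uses several earlier ideas. Perturbation theory around the cut was developed for gapped ground states in Ref. [13]. Counting particle-hole pairs per interaction vertex is familiar from Ref. [14]. The passage to long chains uses the fact that Schmidt tails do not increase on average under local measurements [15].

## V. Summary

We proved the power-law entanglement spectrum of the random-field Heisenberg chain in the strong-disorder limit and found its exponent. It turns the classification of single spectra introduced in Ref. [1] into a controlled method in this limit, and extends it to Anderson localization.

The range of $k$ is arbitrarily large but is fixed before $\bar h$ is chosen, and we have not estimated $\bar h_0$. The limit $k\to\infty$ at fixed disorder remains open. We also do not locate the ETH-MBL transition or prove a volume law at weak disorder.

## Appendix A: The growth constant

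We prove Lemma 1. For $0<z\le1$, let

$$
Z_\ell(z)=\sum_\alpha z^{w_{[1,\ell]}(\alpha)},
$$

summed over rearrangements of $\sigma$ within $[1,\ell]$ that conserve magnetization. Costs are subadditive when such blocks are joined, so $Z_\ell$ is supermultiplicative. Also $z^{2\ell}\le Z_\ell\le(2z)^\ell$. Kingman's theorem [16] gives, almost surely,

$$
\ell^{-1}\ln Z_\ell(z)\to f(z)=\sup_\ell\ell^{-1}\mathbb E\ln Z_\ell(z).
$$

Since every cost is at least $\ell$, we have $f(z')\ge f(z)+\ln(z'/z)$ for $z'>z$. We define $1/\mu$ as the point where $f$ changes sign. It is the limit of the zeros of $\mathbb E\ln Z_\ell$.

*Bounds on $\mu$.* Tile $\sigma$ from left to right, taking a pair if the next two spins are antiparallel and a single site otherwise. The tile types are independent and equally likely. A single site has weight $z^2$, and a pair has weight $z^2+z^3$. Hence $f(z)\ge\frac13\ln[z^4(1+z)]$, which is positive at $z=6/7$.

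For the other bound, we evaluate $\sum_\ell\mathbb EZ_\ell$ by splitting the flux into idle runs and excursions away from zero. The above tiling attains $D$, so idle runs, including the empty one, have generating function

$$
G=\frac{1+z^2/2}{1-z^2/2-z^3/2}.
$$

A flux step in a given direction is allowed with probability $1/2$. Excursions therefore have generating function $z^2e_1/2$, where

$$
e_q=\left(1-z^q-\tfrac14z^{2q+2}e_{q+1}\right)^{-1}
$$

sums the paths from height $q$ to height $q$ that never go lower. At $z=3/5$, induction from a height cutoff gives $e_q\le2$ for $q\ge2$ and $e_1<3$. As $G<5/3$, we get $Gz^2e_1/2<0.9$, so the sum converges. Jensen's inequality yields $f(3/5)\le0$.

*Upper bound on $\mathcal N$.* Fix $z<1/\mu$ and an integer $Q\ge2$. Extend $\sigma$ by independent bits to negative sites, and choose $a$ so that $[-a,0]$ contains at least $Q$ spins of each kind. Since $f(z)<0$, the number of magnetization-conserving rearrangements of intervals $[-a,R]$ with cost at most $n$ is almost surely $O(z^{-n})$, counting all $R$ together.

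Given $\alpha$ with $w(\alpha)\le n$, let $r_0\ge1$ be the first bond with $|q_{r_0}|\le Q$. Then $r_0\le1+n/Q$. Undo the changes before site $r_0$, and restore the magnetization by flipping $|q_{r_0}|$ spins in $[-a,0]$. Every site before $r_0$ now costs at most $Q$, so the new cost is at most $n+Q(a+1)$.

The new configuration and the first $\lfloor n/Q\rfloor+1$ entries of $\alpha$ determine $\alpha$. Thus $\mathcal N(n)=O(2^{n/Q}z^{-n})$. Letting $Q\to\infty$ and $z\to1/\mu$ gives $\limsup\mathcal N(n)^{1/n}\le\mu$.

*Lower bound on $\mathcal N_0$.* Fix $z\in(1/\mu,1)$. A block of length $\ell$ has at most $2\ell^2$ possible costs. Some cost $v$ therefore has multiplicity $m$ with $mz^v\ge Z_\ell/(2\ell^2)$. For large $\ell$ this implies $\mathbb E\ln m\ge\ln(1/z)\,\mathbb Ev$.

Flip site 0 and the nearest opposite spin. Beyond them, place consecutive blocks and choose any of the $m$ rearrangements in each. The resulting configurations are anchored. The law of large numbers gives $\liminf\mathcal N_0(n)^{1/n}\ge1/z$. Letting $z\to1/\mu$ completes the proof. ∎

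## Appendix B: Lowest allowed order of matrix elements

Set $\hat n_r=S^z_r+\frac12$, $t=1/(2\bar h)$, and $g=2\Delta$. At fixed magnetization, $H/\bar h$ equals

$$
H_t=\sum_rh_r\hat n_r+t\sum_r\left(S^+_rS^-_{r+1}+S^-_rS^+_{r+1}+g\,\hat n_r\hat n_{r+1}\right)
$$

up to a constant and fields on the two end sites. Appendices B–D treat $H_t$ on a fixed finite chain as $t\to0$. The fields are *generic*, meaning outside a set of measure zero. In particular, the sums $\sum_rh_r\sigma_r$ are distinct. The eigenvectors are then $\psi_\sigma=U|\sigma\rangle$, with $U$ real orthogonal, analytic in $t$, and equal to 1 at $t=0$.

We call the two hops and the interaction on a bond *bond operators*. A nested commutator of bond operators changes each occupation by a definite amount. It is therefore an eigenoperator of $[\sum h_r\hat n_r,\,\cdot\,]$, with nonzero eigenvalue unless it is diagonal. Off-diagonal terms can thus be removed order by order, using generators built from the same commutators.

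Consequently, for $n\geq1$ the $t^n$ coefficients of $\ln U$ and $U^TH_tU$ are linear combinations of nested commutators of $n$ bond operators. By the Jacobi identity, those of $U^TOU$ and $UOU^T$ are linear combinations of

$$
[X_n,[\dots,[X_1,O]\dots]] \tag{B1}
$$

with bond operators $X_i$. The same holds if each bond has its own coupling.

On a half chain, use Jordan–Wigner fermions with $c_0=S_0^-$.

**Lemma 2.** *Let $Y$ be a product of commutators (B1) with $O\in\{c_0,c_0^\dagger,\hat n_0\}$, containing $n$ bond operators in total. If $\langle\alpha|Y|\sigma\rangle\ne0$, then $n\ge w(\alpha)-1$. If also $q_1\ne0$, then $n\ge w(\alpha)$. If $Y$ contains no interaction, then $n\ge\sum_r r|\alpha_r-\sigma_r|$.*

*Proof.* We may assume $R\ge1$. Let $Y$ contain $v$ interactions and $m_r$ hops on bond $r$. Conservation of particle number makes $p_r=m_r-|q_r|$ nonnegative and even.

Divide the chain into segments at the bonds with $m_r=0$. Call a segment *passive* if it lies strictly between sites 0 and $R$ and has no changed site. All its sites are idle. Let $S$ be the number of passive segments.

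A passive segment cannot be fully polarized. If it were, it would be frozen, and each bond operator would reduce to an operator on one side of it. Commutators starting at site 0 could then not reach $R$. Each passive segment thus contains an adjacent antiparallel pair, and $S\le D$.

Now expand $Y$ into words in the letters $c_r,c_r^\dagger$, without reordering them. All letters start at site 0. A commutator with a hop moves one letter across its bond. For an interaction,

$$
[\hat n_a\hat n_b,X]=\hat n_a[\hat n_b,X]+[\hat n_a,X]\hat n_b ,
$$

so two letters are added on a site adjacent to an existing letter. Letters never leave their segment.

In a word that contributes to the matrix element, every changed site carries a letter. Every passive segment carries at least two, because letters have reached $R$. If $P$ sites $r\ge1$ are changed, counting the letters on sites $r\ge1$ gives

$$
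P+2S\le m_1+2v .
$$

We also have $\sum_{r\ge1}\max(|q_r|,|q_{r+1}|)=\sum_{r\ge1}|q_r|+(P-|q_1|)/2$. Hence

$$
n=\sum_r m_r+v\ge\sum_{r\ge1}\max(|q_r|,|q_{r+1}|)+\sum_rp_r+S-\frac{p_1}2 .
$$

A maximal run of $i$ idle sites in $[1,R]$ touches $i+1$ bonds of zero flux. If $j$ of these have no hop, they enclose $\max(j-1,0)$ passive segments, and the other bonds have $p_r\ge2$. Therefore $\sum p_r\ge2(I-S)$, and $\sum p_r+S\ge2I-D$.

This estimate uses $p_1$ only when $q_1=0$, and then only through $p_1\ge2$. Subtracting $p_1/2$ thus loses at most 1, and loses nothing if $q_1\ne0$.

Finally, without interactions each changed site $r$ needs its own letter, which must be moved at least $r$ times. ∎

## Appendix C: Absence of cancellations

**Lemma 3.** *For $g\ne0$, anchored $\alpha$, and generic fields, $\langle\psi_\alpha|\hat n_0|\psi_\sigma\rangle$ vanishes at $t=0$ to order exactly $w(\alpha)$.*

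*Proof.* Lemma 2 shows that the order is at least $w(\alpha)$. For the reverse inequality, we remove sites from the left by sending their fields to infinity.

**Setup.** At each stage, renumber the remaining sites $1,2,\dots$, and let $q$ be the flux out of them. Put $O_0=\hat n_1$ and $O_q=S_1^-\cdots S_q^-$ for $q>0$. Negative flux is treated by exchanging bra and ket. Consider

$$
\mathcal G=\langle\psi'_\alpha|O_q|\psi_\sigma\rangle ,
$$

where $\psi'_\alpha$ is an eigenvector of $H_t+\delta t\,\hat n_1$. Initially $\delta=0$. The Taylor coefficients in $t$ are rational in the fields, so $\mathcal G$ has a well-defined generic order, ${\rm ord}\,\mathcal G$. Shifting fields by multiples of $t$ in both Hamiltonians does not change this order.

For $q=0$ and $\alpha\neq\sigma$, the eigenvalue equations give

$$
(E'_\alpha-E_\sigma)\langle\psi'_\alpha|\psi_\sigma\rangle=\delta t\,\mathcal G . \tag{C1}
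$$

Thus subtracting a scalar analytic in $t$ from $O_0$ leaves the order unchanged. Also, for $\delta\ne0$ the overlap has order $1+{\rm ord}\,\mathcal G$.

Let the first $s\in\{1,2\}$ sites form a block with configuration $\eta$ in the ket and $\eta'$ in the bra. Give them fields $\Lambda a_r$ with distinct block energies, taking $a_1=1$ if $s=1$. For large $\Lambda$, Schrieffer–Wolff transformations $T,T'$ [17] make the block occupations conserved in the two Hamiltonians. They are analytic in $(t,1/\Lambda)$. The $\Lambda^{-j}$ terms of their generators are nested commutators of $j$ of the remaining terms of the Hamiltonian.

As $\Lambda\to\infty$, the effective Hamiltonians on the rest of the chain have the same form as before, now with $\delta=g(\eta'_s-\eta_s)$. Let $q'$ be the flux out of the rest. Suppose that

$$
Y:=\langle\eta'|T'^TO_qT|\eta\rangle=C(t/\Lambda)^mO_{q'}+O(\Lambda^{-m-1}),\qquad C\ne0 . \tag{C2}
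$$

Then $\Lambda^m\mathcal G\to Ct^m\mathcal G_{\rm rest}$ coefficient by coefficient, so ${\rm ord}\,\mathcal G\le m+{\rm ord}\,\mathcal G_{\rm rest}$. We establish the following steps, in which $q\ge1$.

| Step | Flux along the block | $m$ |
|---|---|---|
| (i) | $q\to q-1$ | $0$ |
| (ii) | $0\to1$ | $1$ |
| (iii) | $0\to0$ | $2$ |
| (iv) | $0\to0\to0$, antiparallel pair | $3$ |
| (v) | $q\to q$ | $q$ |
| (vi) | $q\to q+1$, with $\delta\ne0$ | $2q+2$ |
| (vii) | $q\to q\to q+1$ | $3q+2$ |

In step (i) with $q=1$, the limiting operator is the identity instead of $O_0$. If this is the last changed site, the limit is 1 and the procedure ends. Otherwise Eq. (C1) converts the overlap to an $O_0$ matrix element, at the price of one more order.

**Steps (i)–(iv).** Step (i) follows from $T,T'\to1$. In step (ii), first-order perturbation theory gives $Y=-(t/\Lambda)S_2^-+O(\Lambda^{-2})$.

In steps (iii) and (iv), replace $O_0$ by $\hat n_1-\eta_1$. Both $T$ and $T'$ must then supply a hop between sites 1 and 2. For (iii) this gives $Y=(t/\Lambda)^2(\hat n_2-\eta_1)+O(\Lambda^{-3})$. For (iv) it gives

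$$
Y=\pm\frac{t^2}{(h_1-h_2-gt\hat n_3)(h_1-h_2-gt\hat n_3+\delta t)}+O(\Lambda^{-4}).
$$

This is a scalar of size $O(\Lambda^{-2})$ plus $\pm2gt^3\hat n_3/(h_1-h_2)^3$. Since $T'^TT=1+O(\Lambda^{-2})$, subtracting that scalar from $O_0$ as well yields Eq. (C2).

**Reduction of (v)–(vii) to short chains.** Put $L=s+q'$. In any contribution to $Y$, the number of particles that must enter $[1,r]$ is at least

$$
\sum_{j\le\min(r,s)}(\eta'_j-\eta_j)+\min(r,q)-\max(r-s,0).
$$

Summing over $r<L$ shows that at least $q$, $2q+1$, and $3q+1$ hops are needed in the three cases. A term with exactly this many hops empties the sites $s+1,\dots,L$ and moves no particle beyond them.

In (vi) and (vii), the terms containing neither $g$ nor $\delta$ cancel. Indeed, for $g=\delta=0$ the Hamiltonian is quadratic. Then $T^TO_qT$ is a product of fermionic annihilation operators and cannot fill site $s$. The first surviving terms thus have the minimal number of hops and one factor $g$ or $\delta$. In such a term, an interaction involving a site beyond $L$ acts as a field or a constant, and cancels for the same reason.

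In all three cases, $Y$ therefore has the form (C2), with $C$ independent of the fields outside the block. It remains to show that $C\neq0$, which we can do on a chain of $L$ sites.

**Step (v).** If site 1 is filled, $\mathcal G$ is the amplitude at site $q+1$ of a single particle localized at site 1. If it is empty, the same holds for a single hole. Hence $C=\pm1$.

**Step (vi).** Here $L=q+2$. The bra has one particle with amplitudes $\phi$, and the ket has one hole with amplitudes $\chi$. Both are localized at site 1, and

$$
\mathcal G=\phi(L)\chi(L-1)+\phi(L-1)\chi(L).
$$

The eigenvalue equations at site $L$ give

$$
\frac{\phi(L)}{\phi(L-1)}=\frac{t}{\Lambda+\delta t-h_L+O(\Lambda^{-1})},\qquad
\frac{\chi(L)}{\chi(L-1)}=\frac{-t}{\Lambda-h_L+O(\Lambda^{-1})}.
$$

To leading order, $\phi(L-1)\chi(L-1)=(-1)^q(t/\Lambda)^{2q}$. Therefore

$$
C=(-1)^{q+1}\delta . \tag{C3}
$$

This vanishes when the preceding site is unchanged, which is why step (vii) is needed.

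**Step (vii).** Here $L=q+3$. Flipping all spins and exchanging bra and ket interchanges the cases of filled and empty site 1, up to a sign change and $O(t)$ shifts of the fields. We may thus take site 1 empty. Set $h_j=0$ for $j\ge3$.

The bra has one particle, with amplitude $\phi(x)=(t/h_2)^{x-2}$ for $x\ge2$. The ket has two holes, with amplitude $(-t)^{x+y-3}X(x,y)$ at $x<y$. Corrections to both are smaller by two powers of $\Lambda$. Here $X(x,y)$ sums over all paths of rightward hole moves from $(1,2)$ to $(x,y)$. Each position after the first contributes a factor $1/d$, where

$$
d(x,y)=h_1+h_2-h_x-h_y+gt\left(2-\deg x-\deg y+\mathbf 1_{y=x+1}\right)
$$

and $\deg x$ is the number of neighbors of site $x$.

Only configurations with both holes among the last three sites contribute to $\mathcal G$. Write $X_1=X(L-2,L-1)$ and $X_2=X(L-2,L)$. Since $X(L-1,L)=X_2/(h_1+h_2)$, the three terms sum to

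$$
\mathcal G=\frac{\phi(L-2)\,t^{2L-4}}{h_2^2}\left[X_1-\frac{h_1h_2}{h_1+h_2}X_2\right]+O(\Lambda^{-3q-3}).
$$

The bracket vanishes at $g=0$, by the cancellation shown above. Hence $C\ne0$ if $\partial\ln(X_2/X_1)/\partial(gt)\ne0$ at $gt=0$.

Take $0<h_1\ll h_2$. The only denominators of size $h_1$ are the $d(2,y)$. The sum $X(L-2,y)$ is therefore dominated by the unique path that visits all of $(2,3),\dots,(2,y)$. The path for $X_2$ has one more small denominator than that for $X_1$, namely $d(2,L)=h_1-gt$. It follows that

$$
h_1\,\frac{\partial\ln(X_2/X_1)}{\partial(gt)}\Big|_{gt=0}\to1\qquad\text{as }h_1/h_2\to0 .
$$

Thus $C\ne0$ for small $a_1/a_2>0$.

**Adding the steps.** Use (iv) on $D$ disjoint antiparallel idle pairs and (iii) on the other idle sites. For an increase of a nonzero $|q|$, use (vi) if the preceding site is changed, so that $\delta=\pm g$. Otherwise treat the two sites together by (vii). The remaining sites are covered by (i), (ii), and (v).

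Each rise $q\to q+1$ and its matching fall contribute $2q+2$ together, as in Eq. (3), except that the last fall saves one order. The total is $w_{[0,R]}(\alpha)-1=w(\alpha)$. ∎

## Appendix D: Schmidt values of a fixed chain

Consider $\psi_\sigma$ on a chain with $\ell$ sites on each side of the cut. Superscripts $A,B$ denote the counting functions of the two halves of $\sigma$.

**Lemma 4.** *For generic fields and $n<\ell$, the following hold as $t\to0^+$, with some $c>0$.*

1. *If $k>\mathcal N^A(n)+\mathcal N^B(n)$, then $s_k=O(t^{2n})$.*
2. *If $g\ne0$ and $k\le\min\{\mathcal N_0^A(n),\mathcal N_0^B(n)\}$, then $s_k\ge ct^{2n+1}$.*
3. *If $g=0$ and $k>4e^{\pi\sqrt{n/3}}$, then $s_k=O(t^{2n+2})$.*
4. *If one of the $j$ spins of $A$ nearest to the cut differs from the first spin of $B$, then $ct^j\le s_2=O(t)$.*

*Proof.* Let $M_{\alpha\beta}$ be the coefficients of $\psi_\sigma$ in the product eigenbasis of the two halves. Its singular values are the $s_k$.

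Give the cut bond an independent coupling $u$. Then $M$ is jointly analytic in $(t,u)$. Each term of its perturbation series in $u$ contains a product of matrix elements of the cut bond along a sequence of states from $\sigma$ to $(\alpha,\beta)$. All other factors are analytic in $t$.

Each commutator (B1) maps a configuration to a multiple of a single configuration. A product of their matrix elements along a sequence is therefore a matrix element of their product, and Lemma 2 applies on each side. This gives

$$
M_{\alpha\beta}=O\big(t^{w(\alpha)+w(\beta)-2}\big).
$$

Setting the rows and columns with $w\le n$ to zero changes $M$ by a matrix of rank at most $\mathcal N^A(n)+\mathcal N^B(n)$. What remains is $O(t^{2n})$. This proves 1.

For anchored $\alpha$ and $\beta$, every term is divisible by $t^{w(\alpha)+w(\beta)}$. At $u=t$, the first order in $u$ therefore dominates. Only the interaction contributes to it, because no particle crosses the cut. By Lemma 3,

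$$
M_{\alpha\beta}=t^{1+w(\alpha)+w(\beta)}\left[\frac{g\,a_\alpha b_\beta}{\xi_\alpha+\zeta_\beta}+O(t)\right],\qquad a_\alpha b_\beta\ne0,
$$

where $\xi_\alpha=\sum_{r\in A}h_r(\sigma_r-\alpha_r)$ and $\zeta_\beta$ is defined likewise on $B$. Choose $k$ anchored rows and columns with $w\le n$. Cauchy's determinant,

$$
\det\left[\frac1{\xi_i+\zeta_j}\right]=\frac{\prod_{i<j}(\xi_i-\xi_j)(\zeta_i-\zeta_j)}{\prod_{i,j}(\xi_i+\zeta_j)},
$$

is nonzero for generic fields. The inverse of this submatrix of $M$ thus has norm $O(t^{-2n-1})$. Singular values of a submatrix do not exceed those of $M$, which proves 2.

For 3, repeat the proof of 1 with the last bound of Lemma 2. The number of sets of positive integers with sum at most $n$ is bounded by

$$
\inf_{y>0}e^{yn}\prod_{r\ge1}(1+e^{-yr})\le\inf_{y>0}e^{yn+\pi^2/(12y)}=e^{\pi\sqrt{n/3}} .
$$

The two values of site 0 and the two halves give the factor 4.

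For 4, move the nearest such spin to the first site of $B$. The shortest hopping sequence is unique and has at most $j$ steps, so the resulting configuration has amplitude at least $ct^j$ in modulus. It lies in a different magnetization block of $A$ than $\sigma$, whose amplitude tends to 1. Hence $s_2\ge ct^j$. The upper bound follows from $\psi_\sigma=|\sigma\rangle+O(t)$. ∎

## Appendix E: Chains of arbitrary length

We now prove Theorem 1. Fix an integer $d\ge1/\kappa$, to be chosen below, and put $p=3d$. Take the window $W=C_{5p}$, with $N_A>5p$. Let $U$ diagonalize $H_t$ on $W$, and let $U_A,U_B$ do so on its two halves. In the reduction that follows, constants depend on $d$, $\kappa$, $\Delta$, and the fields in $W$. They do not depend on $N$, the other fields, or the eigenstate.

**Reduction to the window.** By Eq. (B1), conjugation with $U$ or $U^T$ enlarges the support of any operator $O$ by at most $j$ sites, up to an error $O(t^j)\|O\|$.

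Write $U=(U_A\otimes U_B)V$. The series for $\ln V$ consists of nested commutators containing the cut bond, since $V=1$ without that bond. Truncating it gives an orthogonal operator $V_0$ on $C_p$ with $V=V_0+O(t^p)$. For a configuration $\tau$ on $C_p$, let $s_k(\tau)$ be the Schmidt values of $V_0|\tau\rangle$. Up to $O(t^p)$, they equal those of any window eigenstate $\psi_\sigma$ with $\sigma$ extending $\tau$.

Expanding to order $p-1$ gives, up to a constant,

$$
U^T(H/\bar h)U=H_1+K+H_2+O(t^p).
$$

Here $K$ collects the diagonal terms that meet $C_{2p}$, and it is supported in $C_{3p}$. The operators $H_1$ and $H_2$ act on $A\setminus C_{2p}$ and $B\setminus C_{2p}$. They commute with all occupations in $C_{3p}$, because the transformed bonds at the edges of $W$ do not reach that region. The error is uniform in $N$, since terms entirely outside $W$ commute with $U$.

Choose eigenbases $|a\rangle,|b\rangle$ of $H_1,H_2$ with definite occupations in $C_{3p}$. The vectors $|a,\omega,b\rangle$, with $\omega$ a configuration on $C_{2p}$, diagonalize $H_1+K+H_2$. For fixed $a,b$, their energies are separated by a positive constant, because $K=\sum_{r\in C_{2p}}h_r\hat n_r+O(t)$.

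Let $\omega_{ab}$ be the configuration whose energy is closest to that of $\Psi$. The eigenvalue equation then implies

$$
\Phi:=U^T\Psi=\sum_{a,b}c_{ab}|a,\omega_{ab},b\rangle+O(t^p). \tag{E1}
$$

The state $\Psi$ has the same Schmidt values as $V\Phi$. Let $\Pi_\tau$ project onto $\tau$ on $C_p$, and put $\pi(\tau)=\|\Pi_\tau\Phi\|^2$.

**Arbitrary eigenstates.** The quantity $(\sum_{j\ge k}\lambda_j)^{1/2}$ is the distance from $\Psi$ to the vectors of Schmidt rank less than $k$. Projecting such a vector onto $|a\rangle|b\rangle$ cannot increase its rank. Summing the squared distances over these orthogonal projections, Eq. (E1) gives

$$
\Big(\sum_{j\ge k}\lambda_j\Big)^{1/2}\ge\Big(\sum_\tau\pi(\tau)s_k(\tau)^2\Big)^{1/2}-O(t^p). \tag{E2}
$$

**Localized eigenstates.** Let $\Pi'_\tau$ project onto those $|a\rangle|b\rangle$ for which $\omega_{ab}$ extends $\tau$. It acts outside $C_{6d}$, and Eq. (E1) gives $\Pi_\tau\Phi=\Pi'_\tau\Phi+O(t^p)$.

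Up to $O(t^d)$, the operator $U\Pi_\tau U^T$ acts in $C_{4d}$ and $U\Pi'_\tau U^T$ acts outside $C_{5d}$. Equation (2) then yields $\pi(\tau)-\pi(\tau)^2=O(t^{\kappa d})$. One configuration $\tau_*$ therefore has weight $1-O(t^{\kappa d})$, and

$$
\Phi=|\tau_*\rangle\otimes\Phi'+O(t^{\kappa d/2})
$$

for a normalized state $\Phi'$ outside $C_p$.

By the second case of Eq. (2), connected correlations between the two sides of $\Phi'$ are $O(t^{\kappa d/2})$. Apply this to the left and right projectors onto any set of Schmidt vectors, with total weight $y$. We obtain $y(1-y)=O(t^{\kappa d/2})$. If all Schmidt weights were below $1/3$, some set would have $y\in[1/3,2/3]$, which is impossible for small $t$. So the largest weight is $1-O(t^{\kappa d/2})$, and $\Phi'$ is a product state up to $O(t^{\kappa d/4})$. Consequently,

$$
s_k(\Psi)=s_k(\tau_*)+O(t^{\kappa d/4}). \tag{E3}
$$

**Choice of parameters.** Put

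$$
\nu=\frac{\ln k}{\ln\mu},\qquad n_-=\lceil(1-\epsilon/2)\nu\rceil,\qquad n_+=\lfloor(1+\epsilon/2)\nu\rfloor .
$$

By Lemma 1, we can choose $k_0$ so that, for all $k\ge k_0$, we have $\epsilon\nu>2$ and

$$
\mathcal N^A(n_-)+\mathcal N^B(n_-)<k\le\min\{\mathcal N_0^A(n_+),\mathcal N_0^B(n_+)\}, \tag{E4}
$$

except on an event of probability $\epsilon/16$ over independent unbiased spins. Choose $j$ with $2^{-j}\le\epsilon/16$.

Given $k_1$, choose $d$ so that $\kappa d/4$ exceeds $j$, $2n_++1$, and $(\ln k)^2$ for all $k\le k_1$. Call $\tau$ *good* if it satisfies Eq. (E4) for $k_0\le k\le k_1$ and the hypothesis of Lemma 4(4). At most a fraction $\epsilon/8$ of all $\tau$ are bad. For good $\tau$, Lemma 4 gives $ct^j\le s_2(\tau)=O(t)$ and

$$
\begin{aligned}
ct^{(2+\epsilon)\nu+1}\le s_k(\tau)&=O\big(t^{(2-\epsilon)\nu}\big) &&(\Delta\ne0),\\
s_k(\tau)&=O\big(t^{(6/\pi^2)\ln^2(k/4)}\big) &&(\Delta=0).
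\end{aligned} \tag{E5}
$$

For fixed fields, the vectors $\Phi$ form an orthonormal basis of the sector $S^z_{\rm tot}=0$. The eigenstate average of $\pi(\tau)$ is thus the fraction of configurations in that sector which extend $\tau$. For $N\ge4p$, this is at most

$$
\binom{N-2p}{N/2-p}\Big/\binom N{N/2}\le2\cdot2^{-2p}.
$$

By Markov's inequality, all but a fraction $\epsilon/2$ of the eigenstates put weight greater than $1/2$ on good $\tau$. If such a state is $\kappa$-localized and $t$ is small, its $\tau_*$ is good.

Now insert Eq. (E5) and the bounds on $s_2$ into Eqs. (E2) and (E3). Since $k^{-\gamma}=\bar h^{-4\nu}$, statements (a)–(d) follow for sufficiently small $t$, with $M_\epsilon=3j$. For (c), we take $k_0$ large enough that $\ln^2(k/4)>(1-\epsilon)\ln^2k$.

The required threshold on $t$ involves only the fields in $W$ and is almost surely positive. We can therefore choose $\bar h_0$, independent of $N$, so that it is met with probability at least $1-\epsilon/2$.

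**Localization for $N\le\bar h^{c_0}$.** We use Theorem 1 of De Roeck, Giacomin, Huveneers, and Prośniak [10]. It covers Hamiltonians

$$
\sum_r\vartheta_rZ_r+\sum_J(\eta/2)^{|J|}W_J ,
$$

where $Z_r=2S_r^z$, the $\vartheta_r$ are independent and uniform in $[0,1]$, and $W_J$ is Hermitian, supported on the interval $J$, with $\|W_J\|\le1$. It provides $c,c'>0$ such that, for small $\eta$ and with probability at least $e^{-\eta^{c'}N}$, a diagonalizing unitary $\mathcal U$ has the following property. For every $O$ supported on an interval, both $\mathcal UO\mathcal U^\dagger$ and $\mathcal U^\dagger O\mathcal U$ are sums $\sum_{n\ge0}O_n$, with $O_n$ supported within distance $n$ of the interval and $\|O_n\|\le\eta^{cn}\|O\|$.

The operator $H/\bar h+S^z_{\rm tot}$ has this form with $\eta=O(\bar h^{-1/2})$, and it has the same eigenstates as $H$. The stated probability tends to one for $N\le\bar h^{c_0}$ with $c_0<c'/2$.

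To obtain Eq. (2), let $O$ act on an interval, let $O'$ act at distance greater than $d$ from it, and take both of norm one. Put $m=\lfloor d/2\rfloor$. Let $X$ be the expansion of $\mathcal U^\dagger O\mathcal U$ truncated at distance $m$, and let $P$ project onto the configuration $\sigma$ on this enlarged interval. Then $P|\sigma\rangle=|\sigma\rangle$ and $PX|\sigma\rangle=\langle\sigma|X|\sigma\rangle|\sigma\rangle$.

Applying the locality property to $P$ shows that $P$ commutes with $\mathcal U^\dagger O'\mathcal U$ up to $O(\eta^{cm})$. Hence, in every eigenstate $\mathcal U|\sigma\rangle$,

$$
\langle O'O\rangle=\langle\sigma|\mathcal U^\dagger O'\mathcal U\,PX|\sigma\rangle+O(\eta^{cm})=\langle O'\rangle\langle O\rangle+O(\eta^{cm}),
$$

with constants independent of $d$ and $N$. This is Eq. (2) for a sufficiently small $\kappa_0>0$ and large $\bar h$. ∎

## References

1. F. Schindler, N. Regnault, and T. Neupert, Phys. Rev. B **95**, 245134 (2017).
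2. H. Théveniaut and F. Alet, Phys. Rev. B **100**, 224202 (2019).
3. J. Arnold and F. Schäfer, Phys. Rev. X **12**, 031044 (2022).
4. H.-Y. Huang, R. Kueng, G. Torlai, V. V. Albert, and J. Preskill, Science **377**, eabk3333 (2022).
5. M. Serbyn, A. A. Michailidis, D. A. Abanin, and Z. Papić, Phys. Rev. Lett. **117**, 160601 (2016).
6. C. Monthus, arXiv:1510.03711.
7. J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).
8. W. De Roeck, A. Hannani, and F. Huveneers, arXiv:2612.37679.
9. D. S. Borgnia *et al.*, arXiv:2612.43760.
10. W. De Roeck, L. Giacomin, F. Huveneers, and O. Prośniak, arXiv:2408.04338.
11. S. D. Geraedts, R. Nandkishore, and N. Regnault, Phys. Rev. B **93**, 174202 (2016).
12. F. Kotthoff, F. Pollmann, and G. De Tomasi, arXiv:2108.04244.
13. V. Alba, M. Haque, and A. M. Läuchli, Phys. Rev. Lett. **108**, 227201 (2012).
14. V. Ros, M. Müller, and A. Scardicchio, Nucl. Phys. B **891**, 420 (2015).
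15. G. Vidal, Phys. Rev. Lett. **83**, 1046 (1999).
16. J. F. C. Kingman, J. R. Stat. Soc. B **30**, 499 (1968).
17. S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. **326**, 2793 (2011).
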